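\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ff}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Tur\'an inequalities on Jordan domains]{Tur\'an type oscillation inequalities\\ on Jordan domains and their finite unions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1939 Tur\'an proved that $\|p'\|\ge\frac n2\|p\|$ on the unit disk if $p$ has degree $n$ and all its zeros lie in the disk, and Er\H od asked which other domains admit an inequality of order $n$. Since 2006 all convex domains are known to do so.

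We study the question for an arbitrary finite union $K$ of disjoint closed Jordan domains. We prove that order $n$ forces $K$ to be a single chord-arc domain which is convex up to a square integrable error. Moreover, $K$ admits both a Bernstein and a Tur\'an inequality of order $n$ if and only if it is a single domain whose interior and exterior Riemann maps are bi-Lipschitz.

For chord-arc boundaries we determine the order of the optimal constant in terms of logarithmic potentials, and show that it is the same in all $L^q(\partial K)$, $0<q\le\infty$. The convex case gives the order $n$ conjectured by Glazyrina and R\'ev\'esz. For $m\ge2$ smooth components the order is exactly $n^{1/k}$, with an odd integer $3\le k\le 2m-1$. On two disjoint disks it is $n^{1/3}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The oscillation of a polynomial on convex sets}

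The inequalities of Markov and Bernstein bound the derivative of a polynomial from above. In 1939 Tur\'an found that there are bounds from below as well, once the zeros are restricted. For a compact set $K\subset\CC$, let $\PK$ be the set of polynomials of degree exactly $n$ with all zeros in $K$. We write $\Gamma:=\partial K$, and consider the inverse Markov factor, or oscillation factor,
$$
M_{n,q}(K):=\inf_{p\in\PK}\frac{\|p'\|_q}{\|p\|_q}\qquad(0<q\le\infty).
$$
Here $\|\cdot\|_\infty$ is the maximum norm on $K$. For $q<\infty$ and rectifiable $\Gamma$ we put $\|p\|_q^q:=\int_\Gamma|p|^q|dz|$.

\begin{othm}[Tur\'an \cite{Tur}]
For the unit disk $M_{n,\infty}=n/2$. For the interval $[-1,1]$ the order of $M_{n,\infty}$ is $\sqrt n$.
\end{othm}

In the same year Er\H od \cite{Er} asked to which domains Tur\'an's method extends, that is, which domains have oscillation of order $n$. He settled several classes of convex domains. Levenberg and Poletsky \cite{LP} obtained a lower bound of order $\sqrt n$ for all convex sets, and showed by examples that it can fail for nonconvex continua. The case of convex domains was completed in 2006. Let $d$ denote the diameter of $K$.

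\begin{othm}[Hal\'asz--R\'ev\'esz \cite{Rev}]\label{oth:HR}
If $K$ is a compact convex domain of minimal width $w$, then $M_{n,\infty}(K)\ge0.0003\,wn/d^2$.
\end{othm}

For large $n$ this is sharp up to an absolute constant \cite{Rev}; see also Komarov \cite{Kom}. Integral norms are harder, because it no longer suffices to look at one maximum point. Glazyrina and R\'ev\'esz proved order $n$ for convex domains of positive depth \cite{GR1}, and then the following.

\begin{othm}[Glazyrina--R\'ev\'esz \cite{GR2,GR3}]\label{oth:GR}
Let $K$ be a compact convex domain and let $n$ be large. Then $M_{n,q}(K)\ge c(K)\,n/\log n$ for $1\le q<\infty$. If $K$ is a polygon, then $M_{n,q}(K)\ge c(K,q)\,n$ for $0<q<\infty$.
\end{othm}

They conjectured that the second estimate holds for all convex domains \cite[Conjecture 1]{GR3}.

\subsection{Which domains admit oscillation of order $n$?}

The results above give sufficient conditions within the convex class. We take up Er\H od's question without convexity or smoothness.

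A \emph{Jordan set} is a union $K=D_1\cup\dots\cup D_m$ of disjoint closed Jordan domains. Put $\Gamma_j:=\partial D_j$ and $\Omega:=\CC\setminus K$. Let $\Phi_j$ map the exterior of $D_j$ conformally onto $\{|w|>1\}$, fixing $\infty$, and let $\Psi_j:=\Phi_j^{-1}$. Let $\ff_j$ map the interior of $D_j$ conformally onto the unit disk. These maps are extended to the boundary by continuity, and we drop the index if $m=1$.

We call $K$ a \emph{chord-arc set} if any two points of the same $\Gamma_j$ are joined by a subarc whose length is at most a fixed multiple of their distance. For $z\in\Gamma$ let $\theta(z,s)$ be the angular measure of the longest arc of the circle $|\ze-z|=s$ contained in $\Omega$, and put
$$
\ve(z,s):=\max(0,\pi-\theta(z,s)).
$$
This is a one-sided version of Carleson's $\ve$-function (see \cite{JTV}). It vanishes identically for convex domains.

\begin{theorem}\label{th:necessary}
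Let $K$ be a Jordan set. Suppose that $M_{n,\infty}(K)\ge\tau n$ for some $\tau>0$ and infinitely many $n$. Then $K$ is a single chord-arc domain, $\Psi$ is Lipschitz, and
\begin{equation}\label{eq:eps}
\sup_{z\in\Gamma}\int_0^d\ve(z,s)^2\,\frac{ds}s<\infty.
\end{equation}
\end{theorem}

Thus a second component, a cusp, or a boundary of infinite length each forces $M_{n,\infty}(K)=o(n)$.

On the disk, Tur\'an's inequality is matched by Bernstein's inequality of the same order. We can characterize the sets which behave like the disk in both respects.

\begin{theorem}\label{th:iff}
For a Jordan set $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that, for all $n$, we have $M_{n,\infty}(K)\ge cn$, and $\|p'\|_\infty\le Cn\|p\|_\infty$ for every polynomial $p$ of degree $n$.
\item[(ii)] $K$ is connected, and both $\Phi$ and $\ff$ are bi-Lipschitz.
\end{enumerate}
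\end{theorem}

The condition on the interior map cannot be omitted; see Remark \ref{r:example}.

\subsection{The order of oscillation in all $L^q$ norms}

By a \emph{potential of mass $n$} we mean a function $\int\log|\ze-t|\,d\nu(t)+\mathrm{const}$, where $\nu$ is a positive measure on $K$ of total mass $n$. Let $\UU$ be the class of potentials $u$ of mass $1$ with $\max_Ku=0$. We write $B(z,r)$ for the closed disk and $h^*(z,r):=\sup_{B(z,r)}h$. Define
$$
H(r):=\inf\{u^*(z,r):\ u\in\UU,\ z\in\Gamma,\ u(z)=0\},\qquad
R_n:=\sup\{r:\ H(r)\le1/n\}.
$$
So $R_n$ measures how far the level line $u=1/n$ can stay from a maximum point of $u|_K$.

\begin{theorem}\label{th:order}
If $K$ is a chord-arc set and $0<q\le\infty$, then $M_{n,q}(K)\asymp1/R_n$ for all $n\ge1$, with constants depending only on $K$ and $q$. In particular, the order of oscillation does not depend on $q$.
\end{theorem}

Theorems \ref{th:necessary} and \ref{th:order} together give the following. By Theorem \ref{oth:HR}, it contains the conjecture of Glazyrina and R\'ev\'esz quoted above.

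\begin{corollary}
If a Jordan set has oscillation of order $n$ in the maximum norm, then its boundary is rectifiable, and it has oscillation of order $n$ in every $L^q(\Gamma)$, $0<q<\infty$.
\end{corollary}

For disconnected smooth sets, Theorem \ref{th:order} leads to a discrete family of new exponents.

\begin{theorem}\label{th:smooth}
Let $K$ be a Jordan set with $m$ components, and suppose that all $\Phi_j$ and $\ff_j$ are bi-Lipschitz (as they are for Dini-smooth curves). Then there is an odd integer $k=k(K)$ such that
$$
M_{n,q}(K)\asymp n^{1/k}\qquad(0<q\le\infty).
$$
If $m=1$, then $k=1$. If $m\ge2$, then $3\le k\le2m-1$, and both bounds are attained by unions of $m$ disks. In particular, the order is $n^{1/3}$ whenever $m=2$.
\end{theorem}

We prove Theorems \ref{th:order} and \ref{th:smooth} first. Several of our tools are classical. Polynomials are constructed by discretizing potentials, as in the theory of fast decreasing polynomials \cite{ST,TV}. The passage to $L^q$ is modelled on Peetre's maximal function \cite{Pee}; the idea of charging a bad point to nearby larger values of $|p|$ is central to \cite{GR3}. Theorem \ref{th:necessary} uses Carleman's estimate on the two sides of a curve, as in the study of harmonic measure in \cite{BCGJ}. Here it is applied to the positive and negative parts of weighted equilibrium potentials.

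\section{Technical preparations}

Throughout, $K$ is a Jordan set. The positive constants $c,C$ may depend on $K$, $q$ and $\tau$; further dependence is shown by subscripts. We fix a small $r_0=r_0(K)>0$. In particular, each disk $B(z,10r_0)$, $z\in\Gamma$, meets only one component of $K$ and does not contain it. We write $h^\pm:=\max(\pm h,0)$, and $\langle h\rangle_{z,r}$ for the area mean of $|h|$ over $B(z,r)$.

\subsection{Subharmonic functions}

Let $g$ be the Green function of $\Omega$ with pole at $\infty$, extended by $0$ to $K$. Then $g\in\UU$, and
\begin{equation}\label{eq:basic}
\log(\dist(\ze,K)/d)\le u(\ze)\le g(\ze)\qquad(u\in\UU).
\end{equation}
If $h$ is subharmonic with Riesz measure $\nu=\Delta h/2\pi$, Jensen's formula reads
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}h(z+re^{i\vartheta})\,d\vartheta-h(z)=\int_0^r\nu(B(z,s))\,\frac{ds}s.
\end{equation}
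It implies
\begin{equation}\label{eq:mean}
\nu(B(z,r/2))\le2\bigl(h^*(z,r)-h(z)\bigr),\qquad \langle h\rangle_{z,r}\le2(h^+)^*(z,r)-h(z).
\end{equation}

\begin{lemma}[Carleman, Tsuji; see {\cite[\S8.1]{Hay}}]\label{l:carleman}
Let $4r\le R$, and let $h\ge0$ be continuous on $B(z,R)$ and subharmonic inside. Suppose that $h$ has a zero on each circle $|\ze-z|=s$, $r\le s\le R$. Let $\theta_h(s)$ be the angular measure of the longest arc of this circle on which $h>0$. Then, with an absolute constant $C$,
$$
h^*(z,r)\le Ch^*(z,R)\exp\Bigl(-\pi\int_{2r}^{R/2}\frac{ds}{s\,\theta_h(s)}\Bigr).
$$
\end{lemma}

Since $\theta_h\le2\pi$, such functions satisfy Beurling's estimate
\begin{equation}\label{eq:beurling}
h^*(z,r)\le C(r/R)^{1/2}h^*(z,R)\qquad(r\le R).
\end{equation}
Next, let $h_1,h_2\ge0$ be continuous subharmonic functions with $h_1h_2=0$. If neither vanishes identically on $B(z,r)$, then each is positive somewhere on every larger circle. So the lemma applies to both, and $\pi/\theta_{h_1}+\pi/\theta_{h_2}\ge2$. Hence in all cases
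\begin{equation}\label{eq:product}
\frac{h_1^*(z,r)\,h_2^*(z,r)}{r^2}\le C\,\frac{h_1^*(z,R)\,h_2^*(z,R)}{R^2}\qquad(r\le R).
\end{equation}

Suppose that a compact set $E$ contains a continuum of diameter at least $c\rho$ lying in the annulus $c\rho\le|\ze-t|\le C\rho$. Then the Green function of the complement of $E$ satisfies
\begin{equation}\label{eq:green}
G(\ze,t)\le C\qquad(|\ze-t|\ge c\rho).
\end{equation}
To see this, invert about $t$ and use that the capacity of a continuum is at least a quarter of its diameter.

\subsection{A potential near one component}\label{ss:local}

Let $u\in\UU$ have measure $\mu$. Let $G_j$ and $\omega_\ze$ be the Green function and the harmonic measure of the exterior of $D_j$. We have the standard identity
$$
\int\log|t'-t|\,d\omega_\ze(t')=\log|\ze-t|-\log|\Phi_j(\ze)|+G_j(\ze,t),
$$
where $G_j(\ze,t)=0$ for $t\in D_j$. Integration against $\mu$ gives, outside $D_j$,
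\begin{equation}\label{eq:decomp}
\begin{gathered}
u=U-h,\qquad h(\ze):=\int_{\Gamma_j}|u|\,d\omega_\ze,\\
U(\ze):=\log|\Phi_j(\ze)|-\int_{K\setminus D_j}G_j(\ze,t)\,d\mu(t).
\end{gathered}
\end{equation}
By \eqref{eq:basic} we have $h(\infty)\le C$. Given $z\in\Gamma_j$, we use the coordinate
$$
\xi:=iL_0\,\frac{\Phi_j(\ze)-\Phi_j(z)}{\Phi_j(\ze)+\Phi_j(z)}.
$$
It takes the exterior of $D_j$ onto the upper half-plane and $z$ to $0$. We fix $L_0=L_0(K)$ so large that $\infty$ and $K\setminus D_j$ go into $\{|\xi|>3\}$. By reflection,
\begin{equation}\label{eq:F}
U=\im F(\xi),\qquad F(\xi)=c_1\xi+c_2\xi^2+\cdots\quad(|\xi|<3),
\end{equation}
with real coefficients, and $|F|\le C$ for $|\xi|\le1$.

We call $u$ \emph{flat on $\Gamma_j$} if $u(\ze)\to0$ as $\ze\to\Gamma_j$ within $\Omega$. Then $u=0$ on $\Gamma_j$ by upper semicontinuity, so $u=\im F$ outside $D_j$. The \emph{order} of such a $u$ at $z$ is the order of the zero of $F$ at $0$. It is finite, because $\Omega$ is connected.

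\begin{lemma}\label{l:three}
If $m\ge2$, there is a continuous $u\in\UU$ which vanishes on $D_1$ and has order at least $3$ at some point of $\Gamma_1$.
\end{lemma}

\begin{proof}
Let $\chi$ be the bounded continuous function which is harmonic in $\Omega$, equals $0$ on $D_1$, and equals $1$ on $K\setminus D_1$. Both $g\circ\Psi_1$ and $\chi\circ\Psi_1$ extend harmonically across the unit circle, with positive normal derivatives. Let $\la$ be the minimum of the ratio of the first derivative to the second, attained at $\Phi_1(z)$.

For $0<\la'<\la$ the function $g-\la'\chi$ is nonnegative near $D_1$. It is at least $-\la'$ everywhere, with equality on $K\setminus D_1$. So it has a local minimum at each point of $K$, and is therefore subharmonic. Hence $u:=g-\la\chi\in\UU$. For this $u$ and $z$ we have $F'\ge0$ on the real axis and $F'(0)=0$, so $F''(0)=0$ too.
\end{proof}

\subsection{Quasicircles}\label{ss:quasi}

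A Jordan curve is a \emph{quasicircle} if any two of its points are joined by a subarc whose diameter is at most a fixed multiple of their distance. It is chord-arc if and only if, in addition, its length in every disk of radius $r$ is at most $Cr$.

Suppose that all $\Gamma_j$ are quasicircles. Then $\Phi_j$ and $\ff_j$ extend to quasiconformal maps of the plane, so they and their inverses are quasisymmetric with power distortion; see \cite[Ch.~5]{Pom} and \cite[Ch.~3]{AIM}. We record the consequences that we need. For $z\in\Gamma_j$ put
$$
\ell(z,r):=\sup\{|\Phi_j(\ze)-\Phi_j(z)|:\ \ze\in\Omega\cap B(z,r)\}.
$$
Note that $g\asymp|\Phi_j|-1$ near $\Gamma_j$. There is $\beta>0$ such that for $r\le R\le r_0$ and $\ze\in\overline\Omega\cap B(z,r_0)$,
\begin{equation}\label{eq:qs}
\begin{gathered}
\ell(z,R)\le C(R/r)^\beta\ell(z,r),\qquad g^*(z,r)\asymp\ell(z,r),\\
|\Phi_j(\ze)-\Phi_j(z)|\asymp\ell(z,|\ze-z|).
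\end{gathered}
\end{equation}
Put $\Delta_y:=\{|\xi-iy|\le y/2\}$. If $y$ is a fixed small multiple of $\ell(z,r)$, then $\Delta_y$ corresponds to a subset of $B(z,r/2)$ at distance at least $cr$ from $K$, on which $g\asymp g^*(z,r)$. Likewise, $K\cap B(z,r)$ contains a disk of radius $cr$.

\section{Chord-arc sets}

In this section $K$ is a chord-arc set.

\subsection{Potentials grow at most like a power}

The point of the next lemma is that the exponent does not depend on the potential.

\begin{lemma}\label{l:growth}
There is $\gamma=\gamma(K)\ge1$ such that for $u\in\UU$, $z\in\Gamma$, $0<r\le3d$ and $R\ge r$,
$$
u^*(z,R)\le C(R/r)^\gamma\langle u\rangle_{z,r}.
$$
\end{lemma}

\begin{proof}
{\bf 1.} We work in the coordinate $\xi$. In the Poisson integral for $h$ in \eqref{eq:decomp}, the part over $|t|>2$ extends by reflection, and is bounded by $Ch(\infty)$ near the unit disk. Hence $u=\im Z$ in the upper half of the unit disk, where
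$$
Z(\xi)=F_1(\xi)-\int_{-2}^2\frac{d\sigma(t)}{t-\xi}.
$$
Here $\sigma\ge0$, and $F_1$ is holomorphic on the closed unit disk, real on the real axis, and bounded by some $C_0=C_0(K)$. By Cauchy's formula $Z(\xi)=\int d\varrho(t)/(t-\xi)$, where $\varrho$ is the measure $F_1(t)\,dt/2\pi i$ on $|t|=1$, minus $\sigma$.

Put $X(y):=\max_{\Delta_y}|u|$. By \eqref{eq:basic}, $\UU$ is a normal family in the connected set $\Omega$, and none of its limits vanishes identically. Thus $X(1/8)\ge c_0>0$, uniformly in $u$ and $z$.

{\bf 2.} Let $0<y\le1/4$, $l\ge1$ and $Q(\xi):=(\xi^2+y^2)^l$. Let $S$ be the polynomial of degree less than $2l$ which interpolates $Z-\re Z(iy)$ at the zeros of $Q$, with multiplicities. Derivative estimates in $\Delta_y$, symmetry and scaling give
$$
S(\xi)=\sum_{j<2l}s_j(\xi/y)^j,\qquad |s_j|\le C_lX(y).
$$
The interpolant of $1/(t-\xi)$ is $(Q(t)-Q(\xi))/(Q(t)(t-\xi))$. Therefore
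$$
s_{2l-1}y^{1-2l}=\int\frac{d\varrho}Q,\qquad
Z(\xi)-\re Z(iy)-S(\xi)=Q(\xi)\int\frac{d\varrho(t)}{Q(t)(t-\xi)}.
$$
We have $|Q|\ge2^{-l}$ on the unit circle, and $d\sigma/Q$ is a positive measure. So the first identity gives
$$
\int\frac{|d\varrho|}{|Q|}\le2^{l+1}C_0+C_lX(y)y^{1-2l}.
$$
Inserting this in the second, we obtain for $y\le s\le1/4$, $|\xi|\le s$ and $\im\xi>0$
\begin{equation}\label{eq:interp}
|u|\im\xi\le C_l\,sX(y)(s/y)^{2l-1}+2C_0(2s)^{2l}.
\end{equation}

{\bf 3.} Fix $l$ so that $32C_04^{-l}\le c_0/2$. Taking $s=1/4$ and $\xi\in\Delta_{1/8}$ in \eqref{eq:interp}, we find
\begin{equation}\label{eq:Xlow}
X(y)\ge cy^{2l-1}.
\end{equation}
Hence the first term on the right of \eqref{eq:interp} absorbs the second.

Consider the upper half-disk of radius $s$. On its diameter $u\le0$. Seen from a point with $|\xi|\le s/2$, harmonic measure on the semicircle is at most $C\sin\vartheta\,d\vartheta$. Thus \eqref{eq:interp} yields
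$$
u\le CX(y)(s/y)^{2l-1}\qquad(|\xi|\le s/2).
$$
For $r\le R\le r_0$ take $y=c\ell(z,r)$ and $s=C\ell(z,R)$. The mean value property gives $X(y)\le C\langle u\rangle_{z,r}$, and the lemma follows from \eqref{eq:qs}. Also, \eqref{eq:Xlow} gives $\langle u\rangle_{z,r}\ge cr^\gamma$, first for $r\le r_0$ and then for $r\le3d$. This settles the case $R>r_0$, where $u^*(z,R)\le g^*(z,R)\le CR$.
\end{proof}

By \eqref{eq:basic} we have $H(3d)\ge\log2$. So Lemma \ref{l:growth} and \eqref{eq:mean} give $H(r)\ge cr^\gamma$ for small $r$, and hence $R_n\to0$. From \eqref{eq:beurling} we get
\begin{equation}\label{eq:H}
H(r)\le C(r/R)^{1/2}H(R)\qquad(r\le R\le3d).
\end{equation}

\subsection{Moving the maximum to a prescribed place}

Given $z\in\Gamma$ and $0<r\le3d$, we write $T=T(\ze):=2+|\ze-z|/r$.

\begin{lemma}\label{l:peak}
There is a potential $P$ of mass at most $C/g^*(z,r)$, with measure on $\Gamma$, such that
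$$
P\ge-\log T\ \text{ on }\CC,\qquad P\le C-\log T\ \text{ on }K\cup B(z,r).
$$
\end{lemma}

\begin{proof}
Choose $b\in B(z,r)$ with $\de:=\dist(b,K)\ge cr$ and $g(b)\asymp g^*(z,r)$. Let $G$ be the Green function of $\Omega\cup\{\infty\}$ with pole $b$, extended by $0$ to $K$. On the circle $|\ze-b|=\de/2$ we have $G\le C$ by \eqref{eq:green}, and $g\ge g(b)/3$ by Harnack's inequality. So $G\le\Lambda g$ outside this circle, with $\Lambda=C/g(b)$. Put
$$
P(\ze):=\Lambda g(\ze)-G(\ze)-\log(|\ze-b|/r).
$$
This function is harmonic off $\Gamma$. It is subharmonic near $\Gamma$, because there $\Lambda g-G$ is nonnegative and vanishes on $K$. Thus $P$ is a potential of mass $\Lambda-1$.

The lower bound is clear outside the circle, and inside it $P\ge0$ by the minimum principle. On $K$ we have $|\ze-b|\asymp rT$. On $B(z,r)$ we have $\Lambda g\le C$ and $G\ge\log(\de/|\ze-b|)$. This gives the upper bound.
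\end{proof}

\begin{lemma}[{\bf Localization}]\label{l:key}
Let $v$ be a potential of mass $n$ with $v(z)=0$. Suppose that $v\le N\log T$ on $\Gamma\cup B(z,r)$, where $N\ge1$. Then
$$
v\le C_NT^\gamma\ \text{ on }\CC,\qquad\text{and}\qquad r\le C_NR_n.
$$
\end{lemma}

\begin{proof}
The potential $w:=v+2NP$ has mass $n'\ge n$. It satisfies $w(z)\ge-C_N$, and $w\le C_N-N\log T$ on $\Gamma\cup B(z,r)$. So its maximum on $K$ is attained at a point $z'\in\Gamma$ with $|z'-z|\le C_Nr$ and $|w(z')|\le C_N$.

Now $u:=(w-w(z'))/n'$ belongs to $\UU$, and $\langle u\rangle_{z,r}\le C_N/n'$ by \eqref{eq:mean}. Lemma \ref{l:growth} gives $n'u\le C_NT^\gamma$. As $v\le w+2N\log T$, the first assertion follows. Moreover $H(r)\le u^*(z',r)\le C_N/n$, and \eqref{eq:H} gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{th:order}: the lower estimate}

Fix $N:=\max(1,4\gamma/q)$, and let $p\in\PK$. For $z\in\Gamma$ with $p(z)\ne0$, let $s(z)$ be the largest radius $s$ such that $|p|\le2|p(z)|$ on $B(z,s)$. Since the zeros lie in $K$, we have $s(z)\le3d$. Call $z$ a \emph{summit} if
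\begin{equation}\label{eq:summit}
|p(\ze)|\le3|p(z)|\Bigl(1+\frac{5|\ze-z|}{s(z)}\Bigr)^N\qquad(\ze\in\Gamma).
\end{equation}

{\bf 1.} \emph{The derivative is large near a summit.} Let $z$ be a summit and $s=s(z)$. Lemma \ref{l:key}, applied to $\log|p/p(z)|$, gives $s\le CR_n$, and $|p|\le C|p(z)|$ on $B(z,2s)$. So $f(\xi):=p(z+s\xi)/p(z)$ satisfies
$$
|f|\le C\quad(|\xi|<2),\qquad f(0)=1,\qquad\max_{|\xi|\le1}|f|=2.
$$
These conditions define a compact family with no constant member. By Hurwitz's theorem, for each $\eta>0$ we have $|f'|\ge c_\eta$ in the unit disk outside some disks of total diameter at most $\eta$. The set $\Gamma\cap B(z,s)$ contains an arc of diameter at least $cs$. Taking $\eta$ small, we conclude that $|p'|\ge c|p(z)|/s$ on a part of $\Gamma\cap B(z,s)$ of length at least $cs$.

A maximum point of $|p|$ is a summit, so this settles $q=\infty$. For $q<\infty$ we obtain
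\begin{equation}\label{eq:local}
s|p(z)|^q\le CR_n^q\int_{\Gamma\cap B(z,s)}|p'|^q.
\end{equation}

{\bf 2.} \emph{Summits dominate $p$.} We claim that for every $z\in\Gamma$ with $p(z)\ne0$ there is a summit $z'$ such that
\begin{equation}\label{eq:dominate}
|p(z)|^q\le C|p(z')|^q\Bigl(1+\frac{|z-z'|}{s(z')}\Bigr)^{-2}.
\end{equation}
We may assume that $z$ is not a summit. Let $r$ be the largest number for which $|p(\ze)|\le3|p(z)|(1+|\ze-z|/r)^N$ on $\Gamma$. Then $0<r<s(z)$, and equality holds at some $z'\in\Gamma$. Put $x:=|z'-z|>0$ and $Y:=1+x/r$. We have $|p(z')|=3Y^N|p(z)|$, and
\begin{equation}\label{eq:atpeak}
|p(\ze)|\le|p(z')|\Bigl(\frac{r+|\ze-z|}{r+x}\Bigr)^N\le|p(z')|\Bigl(1+\frac{|\ze-z'|}x\Bigr)^N\qquad(\ze\in\Gamma).
\end{equation}
If $x<s(z')$, then Schwarz's lemma gives $\frac23|p(z')|\le|p(z)-p(z')|\le3|p(z')|x/s(z')$. So in any case $s(z')\le5x$, and $z'$ is a summit by \eqref{eq:atpeak}.

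Next we bound $s(z')$ from below. Let $h:=\log|p/p(z')|$. Lemma \ref{l:key}, applied at $z$ with radius $r$, gives $h\le CY^\gamma$ on $B(z',x)$. By \eqref{eq:atpeak}, $h\le1/2$ on $\Gamma\cap B(z',x/2N)$. Applying \eqref{eq:beurling} to $(h-1/2)^+$, we see that $h\le\log2$ on $B(z',cxY^{-2\gamma})$. Thus $1+x/s(z')\le CY^{2\gamma}$. As $Nq\ge4\gamma$, \eqref{eq:dominate} follows.

{\bf 3.} By Vitali's lemma there are summits $z_i$ with disjoint disks $B(z_i,s_i)$, $s_i:=s(z_i)$, such that every summit $z'$ satisfies $s(z')\le2s_i$ and $|z'-z_i|\le3s_i$ for some $i$. By \eqref{eq:summit}, $|p(z')|\le C|p(z_i)|$. So \eqref{eq:dominate} remains true with $z_i$ in place of $z'$. The chord-arc condition and \eqref{eq:local} now give
$$
\int_\Gamma|p|^q\le C\sum_i|p(z_i)|^q\int_\Gamma\frac{|dz|}{(1+|z-z_i|/s_i)^2}\le C\sum_is_i|p(z_i)|^q\le CR_n^q\int_\Gamma|p'|^q.
$$

\subsection{Proof of Theorem \ref{th:order}: the upper estimate}

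{\bf 1.} Let $N$ and $L=L(N)$ be large constants, and put $r:=LR_n$. We may assume that $n$ is so large that $r\le r_0$. Choose $u\in\UU$ and $z\in\Gamma$ with $u(z)=0$ and $u^*(z,R_n/2)\le2/n$. Sweeping the measure of $u$ onto $\Gamma$ changes $u$ only inside $K$, where it stays nonpositive. So we may assume that this measure lies on $\Gamma$.

By \eqref{eq:H}, $g^*(z,r)\ge H(r)\ge c\sqrt L\,H(2R_n)\ge c\sqrt L/n$. Hence we can fix $L$ so that the mass of $NP$ is at most $n$, where $P$ is given by Lemma \ref{l:peak}. Choose $n'\in[0,n]$ so that
$$
v:=n'u+N(P-P(z))
$$
has mass $n$. By Lemma \ref{l:growth}, $v\le C_N$ on $B(z,r)$. By Lemmas \ref{l:peak} and \ref{l:key},
$$
v\le C_N-N\log T\ \text{ on }K,\qquad v\le C_NT^\gamma\ \text{ on }\CC.
$$
For $t\in\Gamma$ put $\rho:=rT(t)^{-2\gamma}/2$. Beurling's estimate in $B(t,r)$ then shows that
\begin{equation}\label{eq:vlocal}
v\le C_N-N\log T(t)\quad\text{on }B(t,2\rho).
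\end{equation}
Also $\langle v\rangle_{z,r}\le C_N$. So there is $a\in K\cap B(z,r)$ with $\dist(a,\Gamma)\ge cr$ and $v(a)\ge-C_N$.

{\bf 2.} Let $\nu$ be the measure of $v$. Run through the curves $\Gamma_j$ one after another, and place a zero each time the accumulated mass of $\nu$ reaches one of the values $1,\dots,n$. Let $\nu_n$ be the counting measure of these zeros, and let $p\in\PK$ have these zeros and satisfy $\log|p(a)|=v(a)$.

The distribution functions of $\nu_n$ and $\nu$ differ by at most $1$. For $\ze\notin\Gamma$ put $f(t):=\log|(\ze-t)/(a-t)|$. Integration by parts gives
\begin{align*}
\log|p(\ze)|-v(\ze)=\int f\,d(\nu_n-\nu)&\le\int_\Gamma\frac{|\ze-a|\,|dt|}{|\ze-t||a-t|}+2m\max_\Gamma|f|\\
&\le C\log T(\ze)+C\log\Bigl(2+\frac r{\dist(\ze,\Gamma)}\Bigr).
\end{align*}
In the last step we summed over dyadic annuli about $\ze$ and $a$, using the chord-arc condition. By the same condition, the mean of the last logarithm over a disk of radius $\rho$ is at most $\log(2+r/\rho)+C$. So the submean inequality and \eqref{eq:vlocal} give $|p|\le C_NT(t)^{C-N}$ on $B(t,\rho)$. By Cauchy's estimate,
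$$
|p'(t)|\le C_Nr^{-1}T(t)^{C_1-N}\qquad(t\in\Gamma),
$$
where $C_1$ does not depend on $N$.

{\bf 3.} Fix $N\ge C_1+2/q$. Then $\|p'\|_q\le Cr^{1/q-1}$ and $\|p'\|_\infty\le C/r$. As $\|p\|_\infty\ge|p(a)|\ge c$, we have $|p|\ge c/2$ on an arc of length comparable to $r$. Thus $\|p\|_q\ge cr^{1/q}$, and $M_{n,q}(K)\le C/R_n$. \qed

\section{Proof of Theorem \ref{th:smooth}}

Let $k=k(K)$ be the supremum of the orders of all flat potentials, taken over all curves $\Gamma_j$ and all their points (see Section \ref{ss:local}). Since $g$ is flat, $k\ge1$. By Lemma \ref{l:three}, $k\ge3$ if $m\ge2$.

\subsection{The order is odd and at most $2m-1$}

Let $u$ be flat on $\Gamma_j$, of order $k'$ at $z$. If $F'$ were negative at a real point, then $u$ would have a local maximum at the corresponding point of $\Gamma_j$. It would then vanish on an open subset of $\Omega$, which is impossible. So $F'\ge0$ on the real axis, $k'$ is odd, and $c_{k'}>0$. Consequently $u$ has sign $(-1)^{\nu-1}$ on the short segments
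$$
S_\nu:=\{se^{i\pi(\nu-1/2)/k'}:\ 0<s\le s_0\},\qquad\nu=1,\dots,k',
$$
of the $\xi$-plane.

The open set $\{u>0\}$ is connected, since by the maximum principle it has no bounded component. For even $\nu$ let $V_\nu$ be the component of $\Omega\cap\{u<0\}$ containing $S_\nu$. By the minimum principle, its closure meets a component of $K$ other than $D_j$.

Suppose that two even indices $\nu\ne\nu'$ lead to the same component $D$. Complete initial parts of $S_{\nu-1}$ and $S_{\nu+1}$ to a Jordan curve in $\{u>0\}\cup\{z\}$. This curve separates $S_\nu$ from $S_{\nu'}$. But it misses the connected set $V_\nu\cup D\cup V_{\nu'}$, a contradiction. Hence $(k'-1)/2\le m-1$.

\subsection{The estimate $H(r)\asymp r^k$}

This estimate gives $R_n\asymp n^{-1/k}$. Since $K$ is a chord-arc set, Theorem \ref{th:order} then yields the asserted order.

A flat potential of order $k$ shows that $H(r)\le Cr^k$. For the converse, let $u\in\UU$, $z\in\Gamma_j$, $u(z)=0$, $r\le r_0$ and $A:=u^*(z,r)$. Then $\langle u\rangle_{z,r}\le2A$. So there is $a\in D_j\cap B(z,r)$ with $\dist(a,\Gamma)\ge cr$ and $|u(a)|\le CA$.

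Because $\ff_j$ is bi-Lipschitz, the harmonic measure of $D_j$ at $a$ has density comparable to $r/(r+|t-z|)^2$. Subharmonicity therefore gives
$$
\int_{\Gamma_j}\frac{r\,|u(t)|\,|dt|}{(r+|t-z|)^2}\le CA.
$$
Because $\Phi_j$ is bi-Lipschitz, the exterior harmonic measure at points of $\Delta_y$, $y=cr$, has a density of the same size. So in \eqref{eq:decomp} we have $h\le CA$ on $\Delta_y$, and $h(\infty)\le CA/r$. Also $|u|\le CA$ on $\Delta_y$. Thus $|\im F|\le CA$ there, and
$$
\Bigl|\im\sum_{\nu=1}^kc_\nu\xi^\nu\Bigr|\le C(A+r^{k+1})\qquad(\xi\in\Delta_y).
$$
By scaling and equivalence of norms in finite dimension, $|c_\nu|r^\nu\le C(A+r^{k+1})$ for $\nu\le k$.

Suppose that $r\to0$ and $A/r^k\to0$ along a sequence of such data. Pass to a subsequence along which $j$ is fixed and the points $z$, the measures and the additive constants converge. The limit potential is at most $g$. Since $h(\infty)\to0$, it coincides in $\Omega$ with the limit of the functions $U$. So it belongs to $\UU$ and is flat on $\Gamma_j$. Its coefficients $c_1,\dots,c_k$ all vanish, contrary to the definition of $k$. Hence $H(r)\ge cr^k$ for small $r$.

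\subsection{Both extreme values occur}

Let $m\ge2$ and $f(\ze):=\frac1m\log|\ze^m-1|$. The set $\{f<0\}$ consists of $m$ petals meeting at $0$. Let $\psi$ map $\{|w|>1\}$ conformally onto the exterior of one petal, with $\psi(\infty)=\infty$ and $\psi(1)=0$. Put $u:=f\circ\psi$ for $|w|>1$, and $u:=0$ for $|w|\le1$.

This function is nonnegative near each point of the unit circle other than $1$, and it is continuous at $1$. So it is subharmonic. Outside the unit disk it is harmonic except for $m-1$ logarithmic poles. Let $K$ consist of the unit disk and small disks about these poles. Then $u\in\UU$ is flat on the unit circle, and $m-1$ different components of $\{u<0\}$ reach the point $1$. So its order there is at least $2m-1$, and $k(K)=2m-1$.

Now let $m\ge3$, and let $K$ consist of disks of small radius $\de$ about the vertices of a regular $m$-gon. Let $u$ be flat on one of the circles, which we center at $0$. Let $\mu'$ be the part of its measure on the other disks. By \eqref{eq:decomp}, the normal derivative of $u$ at $\de e^{i\vartheta}$ is $b(\vartheta)/\de$, where
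$$
b(\vartheta)=1-\|\mu'\|-2\re\sum_{\nu\ge1}\de^\nu e^{i\nu\vartheta}\int t^{-\nu}d\mu'(t).
$$
If $\mu'=0$, the order is $1$. Otherwise note that the other disks lie in a fixed sector of opening less than $\pi$. So $|\int t^{-1}d\mu'|\ge c\|\mu'\|$, and $|b'|+|b''|\ge(c\de-C\de^2)\|\mu'\|>0$, with $c,C$ independent of $\de$. Thus the zeros of $b$ are at most double, and $k(K)=3$. \qed

\section{Proof of Theorem \ref{th:necessary}}

In this section $K$ is any Jordan set with $M_{n,\infty}(K)\ge\tau n$ for infinitely many $n$.

\subsection{No potential is too small near a boundary point}

\begin{lemma}\label{l:gradient}
Let $v$ be a potential of mass at least $1$, whose measure lies on a compact set $E\subset K$. Suppose that no maximum point of $v|_K$ belongs to $E$. Then $|\nabla v|\ge\tau$ at some maximum point.
\end{lemma}

\begin{proof}
We may assume that $v=\int\log|\cdot-t|\,d\nu(t)$ with a probability measure $\nu$. Take monic $p_n\in\mathcal P_n(E)$ whose normalized zero counting measures tend to $\nu$. Let $z_n$ be a maximum point of $|p_n'|$ on $K$. We restrict to degrees with $M_{n,\infty}\ge\tau n$, and may assume that $z_n\to z$.

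Off $E$, the functions $\frac1n\log|p_n|$ converge to $v$ locally uniformly, together with their gradients. Hence $\liminf\frac1n\log|p_n'(z_n)|\ge\max_Kv$. On the other hand $|p_n'(z_n)|\le n|\tilde p_n(z_n)|$, where $\tilde p_n$ is $p_n$ with a suitable linear factor removed. So $\limsup\frac1n\log|p_n'(z_n)|\le v(z)$ by the principle of descent. Thus $z$ is a maximum point, $z\notin E$, and $|\nabla v(z)|=\lim|p_n'(z_n)|/(n|p_n(z_n)|)\ge\tau$.
\end{proof}

\begin{lemma}\label{l:hopf}
There is $\kappa\in(0,1/2d)$ such that every $z\in\Gamma$ has arbitrarily small radii $R$ with
\begin{equation}\label{eq:hopf}
|u|^*(z,R)>\kappa R\qquad\text{for all }u\in\UU.
\end{equation}
If all $\Gamma_j$ are quasicircles, $\kappa$ can be chosen so that this holds for all $R\le r_0$.
\end{lemma}

\begin{proof}
{\bf 1.} We first show that for $R\le r_0$, $L\ge1$ and $u\in\UU$,
\begin{equation}\label{eq:doubling}
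g^*(z,R)\le Lg^*(z,R/16)\quad\Longrightarrow\quad A:=|u|^*(z,R)\ge c_LR.
\end{equation}
Clearly $A>0$, and we may assume $A<\infty$. Put $r:=R/8$. Let $E$ be the union of those components of $K\cap\{|\ze-z|\ge r\}$ which meet $\{|\ze-z|\ge2r\}$. This set is compact, and $K\setminus E\subset B(z,2r)$. Each of its points lies on a continuum in $E$ of diameter at least $r$.

Sweep the measure $\mu$ of $u$ onto $E$. This gives the potential
$$
\tilde u:=u+\int_{K\setminus E}G(\cdot,t)\,d\mu(t),
$$
where $G$ is the Green function of the complement of $E$. We have $\tilde u=u$ on $E$, and $\mu(K\setminus E)\le4A$ by \eqref{eq:mean}. Since $E$ contains a continuum crossing the annulus $3r\le|\ze-z|\le8r$, \eqref{eq:green} gives $\tilde u\le CA$ on the circle $|\ze-z|=4r$, and hence inside it.

In the same way $\tilde g\le Cg^*(z,R)$ on $B(z,4r)$. By Harnack's inequality, $\tilde g(z)\ge g^*(z,r/2)/3$. So the potential $v:=\tilde u+6A\tilde g/g^*(z,r/2)$ satisfies
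$$
v\le0\ \text{ on }E,\qquad v(z)\ge A,\qquad v\le CLA\ \text{ on }B(z,4r).
$$
Any maximum point $z'$ of $v|_K$ lies in $K\setminus E$. Beurling's estimate for $v^+$, at the point of $E$ nearest to $z'$, shows that $\dist(z',E)\ge c_Lr$. Hence $|\nabla v(z')|\le C_LA/r$, and \eqref{eq:doubling} follows from Lemma \ref{l:gradient}.

{\bf 2.} Call $R$ \emph{good} for $z$ if the hypothesis of \eqref{eq:doubling} holds with $L=256$. If $\liminf_{r\to0}g^*(z,r)/r>0$, then every sequence $16^{-i}R$ contains good radii. Taking the first one, we obtain
\begin{equation}\label{eq:glow}
g^*(z,R)\ge256^ig^*(z,16^{-i}R)\ge cR\qquad(R\le r_0),
\end{equation}
with $c$ independent of $z$. By Hopf's lemma this applies to each point of $\Gamma$ touched by an open disk in $\Omega$. Such points are dense in $\Gamma$, so \eqref{eq:glow} holds for all $z\in\Gamma$ by continuity. Hence every $z$ has arbitrarily small good radii.

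For quasicircles, \eqref{eq:qs} shows that one value of $L$ works for all $z$ and $R$.
\end{proof}

\subsection{Potentials with two subharmonic parts}

Fix an interior point $a$ of $K$; we may assume that $\dist(a,\Gamma)>10r_0$. For $0\le\la<1$ let $u_\la$ be the upper envelope of the potentials of mass $1$ which are nonpositive on $K$ and have an atom of mass at least $\la$ at $a$. Then
$$
u_\la=\la\log|\cdot-a|+(1-\la)V_\la,
$$
where $V_\la$ is the weighted extremal function of $\Gamma$ for the external field $Q_\la:=-\frac\la{1-\la}\log|\cdot-a|$.

The field is continuous and $\Gamma$ is regular. So $V_\la$ is continuous, is a potential of mass $1$ with measure on $\Gamma$, and equals $Q_\la$ on the support of that measure \cite[Ch.~I, \S\S1, 4, 5]{ST}. Thus $u_\la\in\UU$, and $u_\la$ is harmonic on $\{u_\la\ne0\}\setminus\{a\}$. Consequently \emph{both $u_\la^+$ and $u_\la^-$ are subharmonic off $a$}.

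The definition shows that $u_0=g$, that $u_\la$ decreases with $\la$, and that it depends continuously on $\la$, locally uniformly off $a$. Also $\la\log(|\cdot-a|/d)\le u_\la\le g$. So \eqref{eq:product} gives
\begin{equation}\label{eq:AB}
(u_\la^+)^*(z,r)\,(u_\la^-)^*(z,r)\le Cr^2\qquad(z\in\Gamma,\ r\le5r_0).
\end{equation}

As $\la$ varies, $(u_\la^-)^*(z,r)$ takes every value in $[0,r/2d)$. Indeed, choose points $\ze_1,\ze_2\in B(z,r)\setminus\Gamma$ with $\ze_1\in K$ and $|\ze_2-a|\le|\ze_1-a|-r/2$. Then, as $\la\to1$,
$$
u_\la(\ze_2)\le u_\la(\ze_2)-u_\la(\ze_1)\to\log\frac{|\ze_2-a|}{|\ze_1-a|}\le-\frac r{2d}.
$$
Together with Lemma \ref{l:hopf} this shows that for each $z\in\Gamma$ there are arbitrarily small $r$, and corresponding $\la$, such that
\begin{equation}\label{eq:balance}
(u_\la^-)^*(z,r)=\kappa r,\qquad(u_\la^+)^*(z,r)>\kappa r.
\end{equation}

We can now prove \eqref{eq:eps}. Let $\theta_\pm(s)$ be the angles of Lemma \ref{l:carleman} for $u_\la^\pm$. Then $\theta_+(s)\le\theta(z,s)$ and $\theta_++\theta_-\le2\pi$, so
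$$
\frac\pi{\theta_+}+\frac\pi{\theta_-}\ge\frac2{1-(1-\theta_+/\pi)^2}\ge2+\frac{2\ve(z,s)^2}{\pi^2}.
$$
By Lemma \ref{l:carleman} and \eqref{eq:balance},
$$
\kappa^2r^2\le Cr^2\exp\Bigl(-\frac2{\pi^2}\int_{2r}^{r_0/2}\ve(z,s)^2\,\frac{ds}s\Bigr).
$$
Letting $r\to0$ gives \eqref{eq:eps}.

\subsection{The boundary curves are quasicircles}

Let $z_1,z_2\in\Gamma_j$ be the ends of an open segment disjoint from $\Gamma$, with length $\de$ and midpoint $z_0$. Suppose that both arcs of $\Gamma_j$ between them leave $B(z_0,R)$, where $10\de\le R\le r_0$. We claim that $R\le C\de$.

This suffices. Given any two close points of $\Gamma_j$, remove $\Gamma$ from the segment joining them, and replace each remaining interval by its small arc. The result is a connected subset of $\Gamma_j$ which contains both points and has diameter comparable to their distance.

{\bf 1.} \emph{The segment lies in $\Omega$.} Together with one of the arcs it bounds a Jordan domain $V$ outside $D_j$. Pick $z$ on this arc with $|z-z_0|=R$. Take $r$ and $u=u_\la$ as in \eqref{eq:balance}, with $r$ so small that $\Omega\cap B(z,r)\subset V$. By the maximum principle and \eqref{eq:beurling},
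$$
\sup_Vu^+\le(u^+)^*(z_0,\de)\le C(\de/R)^{1/2}(u^+)^*(z,2R).
$$
The function $u^+\mathbf 1_V$ is subharmonic in $B(z,R/2)$. Apply \eqref{eq:product} to it and to $u^-$, and then use \eqref{eq:AB}. We get $\kappa^2\le C(\de/R)^{1/2}$, as claimed.

{\bf 2.} \emph{The segment lies in $D_j$.} It cuts $D_j$ into two parts, each with interior points outside $B(z_0,R)$. So this disk has a polygonal crosscut which lies in the interior of $D_j$ and crosses the segment exactly once. The crosscut divides the disk into parts $V_1\ni z_1$ and $V_2\ni z_2$.

For $i=1,2$ choose $r_i\le\de$ and $\la_i$ as in \eqref{eq:balance} at $z_i$, with $B(z_i,r_i)\subset V_i$. By symmetry we may assume that $\la_1\ge\la_2$, so that $u_{\la_1}\le u_{\la_2}$. Consider the subharmonic functions
$$
h_1:=u_{\la_1}^+\mathbf 1_{V_1},\qquad h_2:=u_{\la_2}^+\mathbf 1_{V_2},\qquad h_3:=u_{\la_2}^-,\qquad h_4:=u_{\la_1}^-.
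$$
Apply \eqref{eq:product} to $h_1,h_4$ at $z_1$ and to $h_2,h_3$ at $z_2$. This gives $\prod_ih_i^*(z_0,2\de)\ge c\de^4$. By \eqref{eq:AB}, $\prod_ih_i^*(z_0,R)\le CR^4$.

The functions $h_1,h_2,h_3$ are positive on pairwise disjoint sets, and so are $h_1,h_4$. Hence their angles $\theta_i$ on circles about $z_0$ satisfy
$$
\sum_{i=1}^4\frac\pi{\theta_i}\ge\frac\pi{\theta_1}+\frac{4\pi+\pi}{2\pi-\theta_1}\ge\frac{(1+\sqrt5)^2}2>5.
$$
Lemma \ref{l:carleman} yields $\de^4\le C(\de/R)^5R^4$, that is, $R\le C\de$.

\subsection{The length of the boundary}

We may now use \eqref{eq:hopf} for all small radii. Let $z\in\Gamma$ and $s\le r_0$, and let $\eta<\kappa/4$ be a small constant. Choose $u=u_\la$ with $(u^-)^*(z,4s)=\eta s$. By \eqref{eq:AB} and \eqref{eq:mean}, the Riesz measures $\nu^\pm$ of $u^\pm$ satisfy
$$
\nu^+(B(z,2s))\le Cs/\eta,\qquad\nu^-(B(z,2s))\le2\eta s.
$$
We divide the points $t\in\Gamma\cap B(z,s)$ into two classes.

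{\bf 1.} Suppose that $(u^-)^*(t,\rho)<\kappa\rho$ for all $\rho\le s/4$. Then $u(t)=0$, and $(u^+)^*(t,\rho)>\kappa\rho$ by \eqref{eq:hopf}. So the mean of $u^+$ over the circle of radius $2\rho$ about $t$ is at least $\kappa\rho/3$. By \eqref{eq:jensen}, $\limsup_{\rho\to0}\nu^+(B(t,\rho))/\rho\ge\kappa/6$. Vitali's lemma shows that these points form a set of one-dimensional Hausdorff measure at most $Cs/\eta$.

{\bf 2.} For any other $t$ there is, by continuity, some $\rho\le s/4$ with $(u^-)^*(t,\rho)=\kappa\rho$. By \eqref{eq:hopf}, $u$ is positive somewhere in $B(t,\rho)$. So for each $x\in[\rho,2\rho]$ there is a zero $\ze_x$ of $u^-$ with $|\ze_x-t|=x$.

In $B(t,4\rho)$ write $u^-$ as its least harmonic majorant minus a Green potential. By Harnack's inequality the majorant is at least $c\rho$ on $B(t,2\rho)$. Evaluating at $\ze_x$, we find
$$
c\rho\le\int_{B(t,4\rho)}\log\frac{8\rho}{\bigl|x-|t'-t|\bigr|}\,d\nu^-(t').
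$$
Averaging over $x$ gives $\nu^-(B(t,4\rho))\ge c\rho$. By Vitali's lemma, the points of this class are covered by disks centered on $\Gamma$ whose radii add up to at most $C\eta s$. Here $C$ is independent of $\eta$, and we fix $\eta$ so that $C\eta\le1/2$.

Repeat the argument in each of these disks, and continue in the same way. The sum of the radii is at least halved in each generation, so the points which remain in all generations form a set of length zero. Hence $\Gamma\cap B(z,s)$ has length at most $2Cs/\eta$, and $K$ is a chord-arc set.

\subsection{End of the proof}

If $m\ge2$, take $u$ and $z$ from Lemma \ref{l:three}. By \eqref{eq:qs} and \eqref{eq:beurling},
$$
|u|^*(z,r)\le C\ell(z,r)^3\le Cg^*(z,r)^3\le Cr^{3/2}.
$$
This contradicts \eqref{eq:hopf}, so $m=1$. Finally, \eqref{eq:qs} and \eqref{eq:glow} give $|\Phi(\ze)-\Phi(z)|\ge c|\ze-z|$ on $\Gamma$. Thus $\Psi$ is Lipschitz on the unit circle, and hence on $\{|w|\ge1\}$. \qed

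\section{Proof of Theorem \ref{th:iff}}

The upper inequality in (i) is equivalent to
\begin{equation}\label{eq:lip}
g(\ze)\le C\dist(\ze,K);
\end{equation}
see \cite{TT}. Indeed, iteration and Taylor's formula give $|p(\ze)|\le e^{Cn\dist(\ze,K)}\|p\|_\infty$, which implies \eqref{eq:lip}. The converse follows from the Bernstein--Walsh inequality and Cauchy's estimate. So (ii) implies (i), by Theorem \ref{th:smooth} with $m=1$.

Now assume (i). By Theorem \ref{th:necessary}, $K$ is a chord-arc domain. By Theorem \ref{th:order},
\begin{equation}\label{eq:Hlinear}
H(r)\ge cr\qquad\text{for small }r.
\end{equation}

{\bf 1.} From \eqref{eq:qs}, \eqref{eq:glow} and \eqref{eq:lip} we get $|\Phi(\ze)-\Phi(t)|\asymp|\ze-t|$ for $t\in\Gamma$ and $\ze\in\overline\Omega$. The maximum principle, applied to the difference quotient and to its reciprocal, shows that $\Phi$ is bi-Lipschitz.

For the interior map put
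$$
f(t,s):=s^{-1}\max\{|\ff(\ze)-\ff(t)|:\ \ze\in K\cap B(t,s)\}\qquad(t\in\Gamma,\ 0<s\le d).
$$
By quasisymmetry, $|\ff(\ze)-\ff(t)|\asymp|\ze-t|f(t,|\ze-t|)$, and $f(t,s)\asymp f(t',s')$ if $s\asymp s'$ and $|t-t'|\le Cs$. Extend $-\log|\ff|$ by zero to $\Omega$. For small $s$ its maximum on $B(t,s)$ is comparable to $sf(t,s)$, while $g^*(t,s)\asymp s$. So \eqref{eq:product} gives
\begin{equation}\label{eq:monotone}
f(t,r)\le Cf(t,R)\qquad(r\le R).
\end{equation}
In particular $f$ is bounded, $\ff$ is Lipschitz on $\Gamma$, and $|\ff'(t)|\le Cf(t,s)$ for almost every $t\in\Gamma$ and all $s$. If $\inf f>0$, then $\ff$ is bi-Lipschitz by the argument used for $\Phi$.

Suppose instead that $\inf f=0$. We have $f(z,r_0)\ge c$ and $f(z,s/4)\ge cf(z,s)$. So for any $J$ we can find $z\in\Gamma$ and radii $r_0\ge r_1>\dots>r_J$ with
\begin{equation}\label{eq:radii}
r_{j+1}\le r_j/4,\qquad f(z,r_{j+1})\le f(z,r_j)/4.
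\end{equation}
At each of these scales we shall lower the slope of $g$ at $z$ by a fixed factor.

{\bf 2.} Fix a smooth $\chi\ge0$ supported in $[1/2,2]$ with $\chi(1)=1$, and put $\psi_j(\ze):=r_j\chi(|\ze-z|/r_j)$. Let $\sigma_j\ge0$ be the bounded continuous function which equals $\psi_j$ on $\Gamma$ and is harmonic off $\Gamma$. Then $\Delta\sigma_j$ is the balayage of $\Delta\psi_j\,dA$ onto $\Gamma$, where $dA$ is area measure. Writing $\omega:=\Delta g/2\pi$ for the equilibrium measure, we thus have $\Delta\sigma_j/2\pi=(E_j+I_j)\,\omega$, where
\begin{align*}
E_j(t)&:=\frac1{2\pi}\int_\Omega\frac{|\Phi(\ze)|^2-1}{|\Phi(\ze)-\Phi(t)|^2}\,\Delta\psi_j(\ze)\,dA(\ze),\\
I_j(t)&:=\frac1{2\pi}\int_K\frac{1-|\ff(\ze)|^2}{|\ff(\ze)-\ff(t)|^2}\,\frac{|\ff'(t)|}{|\Phi'(t)|}\,\Delta\psi_j(\ze)\,dA(\ze).
\end{align*}
The first kernel is at most $C/|\ze-t|$. The second is at most
$$
\frac{Cf(t,s)}{|\ze-t|\,f(t,|\ze-t|)}\qquad\text{for every }s,
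$$
and in particular at most $C/|\ze-t|$. Also $|\Delta\psi_j|\le C/r_j$. Put $x:=|t-z|$ and $e_j:=E_j(z)$. For almost every $t\in\Gamma$ we obtain
\begin{equation}\label{eq:EI}
\begin{aligned}
|E_j(t)|+|I_j(t)|&\le Cr_j/x&&(x>r_j/4),\\
|E_j(t)-e_j|+|I_j(t)|&\le C\frac x{r_j}+C\frac{f(z,x)}{f(z,r_j)}&&(x\le r_j/4).
\end{aligned}
\end{equation}
Since $\psi_j$ vanishes near $z$, Green's formula shows that $e_j$ is the outer normal derivative of $\sigma_j\circ\Psi$ at $\Phi(z)$. By Poisson's formula,
$$
e_j=\frac1\pi\int_{|w|=1}\frac{\psi_j(\Psi(w))}{|w-\Phi(z)|^2}\,|dw|\asymp1.
$$

{\bf 3.} For $0<\eta\le1/2$ define
$$
u:=g-\sum_{j=1}^J\eta(1-\eta)^{j-1}\frac{\sigma_j}{e_j}.
$$
Given $t\in\Gamma$, let $i$ be the number of indices $j\in\{1,\dots,J\}$ with $r_j\ge4|t-z|$. Note that $1-\sum_{j\le i}\eta(1-\eta)^{j-1}=(1-\eta)^i$. By \eqref{eq:monotone}, \eqref{eq:radii} and \eqref{eq:EI}, the density of $\Delta u/2\pi$ with respect to $\omega$ at $t$ is at least
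$$
(1-\eta)^i-C\eta\sum_{j=1}^J(1-\eta)^{j-1}4^{-|i-j|}\ge(1-C'\eta)(1-\eta)^i.
$$
The constant $C'$ is independent of $J$ and $\eta$. Fix $\eta\le1/C'$. Then $u$ is subharmonic, $u\le0$ on $K$, and $u(z)=0$. So $u\in\UU$.

The function $u\circ\Psi$ vanishes on an arc of the unit circle about $\Phi(z)$, and its normal derivative at $\Phi(z)$ is $(1-\eta)^J$. Hence $H(r)\le u^*(z,r)\le C(1-\eta)^Jr$ for all sufficiently small $r$. For large $J$ this contradicts \eqref{eq:Hlinear}. \qed

\section{Concluding remarks}

\begin{remark}\label{r:example}
A bi-Lipschitz exterior map does not suffice for oscillation of order $n$. For small $\de>0$ the map $\xi\mapsto\xi+\de\xi^{1+i}$ is conformal and bi-Lipschitz on the upper half-plane. Let $K$ be a Jordan domain whose exterior agrees with the image of this map near $0$, and whose boundary is smooth away from $0$. Then $\Phi$ is bi-Lipschitz. For small $s$,
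$$
\theta(0,s)=\pi-\de(1-e^{-\pi})\sin\log s+O(\de^2).
$$
So \eqref{eq:eps} fails, and $M_{n,\infty}(K)=o(n)$.
\end{remark}

\begin{remark}
In Theorem \ref{th:necessary} it matters that the components are domains. If all zeros lie in the unit disk, Tur\'an's estimate $|p'|\ge\frac n2|p|$ holds at each point of the unit circle. So every infinite compact subset of the circle has oscillation of order $n$, connected or not.
\end{remark}

The constants in Theorem \ref{th:order} depend on $K$ and $q$. Thus our argument does not give the sharper form of the conjecture for convex domains \cite[Conjecture 2]{GR3}, which asks for an absolute multiple of $w/d^2$.

By Theorems \ref{th:necessary} and \ref{th:order}, a Jordan set has oscillation of order $n$ if and only if it is a chord-arc domain satisfying \eqref{eq:Hlinear}. When Bernstein's inequality of order $n$ holds as well, Theorem \ref{th:iff} turns this into an explicit condition. In general we have no such translation, and we do not claim that the conditions of Theorem \ref{th:necessary} are sufficient.

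\begin{problem}
Describe the chord-arc domains satisfying \eqref{eq:Hlinear} in terms of their two Riemann maps.
\end{problem}

\begin{problem}
In the setting of Theorem \ref{th:smooth}, does $n^{-1/k}M_{n,q}(K)$ converge? What is the limit for two disks?
\end{problem}

\end{document}
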